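\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\weak}{{\rm weak}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[Lower bounds on the pressure with no-slip boundary]{Critical estimates for Navier-Stokes solutions with pressure bounded from below and no-slip boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seregin and {\v S}ver{\'a}k proved that a Navier-Stokes flow in $\R^3$ remains smooth as long as its pressure is bounded from below. We study the same hypothesis in a smooth bounded domain $\Omega$ with the no-slip condition. We show that it implies, up to a possible blow-up time $T^*$, the scale-invariant estimates
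\begin{equation*}
|v(x,t)| \leq \frac{C}{\dist(x,\p\Omega)}, \qquad \sup_{t<T^*} \norm{v(\cdot,t)}_{L_3^\weak(\Omega)} < \infty.
\end{equation*}
In particular, Type~II blow-up is impossible. Moreover, there are at most finitely many singular points, they all lie on $\p\Omega$, and the wall pressure concentrates a definite force at each of them. Hence, blow-up requires either that the pressure be unbounded from below or that its maximum on the wall exceed $c/(T^*-t)$ at \emph{all} times near $T^*$. Whether the second alternative can occur without the first remains open. The proofs combine a tangential virial inequality with an energy estimate in layers parallel to the wall.
\end{abstract}
\maketitle

\textit{Keywords}: Navier-Stokes equations, pressure, boundary regularity, Type~I singularities

\tableofcontents

\section{Introduction}

This paper concerns the role of low pressure in the formation of singularities next to a solid wall. Let $\Omega \subset \R^3$ be a bounded domain with smooth boundary. We consider solutions $v,q \in C^\infty(\overline\Omega \times [0,T^*[)$, where $T^*<\infty$, of
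\begin{equation}\label{eq:NSE}
\p_t v - \Delta v + v\cdot\nabla v + \nabla q = 0, \quad \div v = 0, \quad v\big|_{\p\Omega} = 0, \quad \int_\Omega q \, dx = 0,
\end{equation}
and refer to them as \emph{smooth solutions}. Every strong solution is of this kind after a shift of the initial time. A point $x^* \in \overline\Omega$ is \emph{singular} if $v$ is unbounded in each neighborhood of $(x^*,T^*)$. If there are no singular points, then $v$ is bounded and continues smoothly beyond $T^*$.

Most regularity criteria in terms of the pressure restrict its size or its oscillation regardless of sign, see~\cite{BG,KL,Constantin}, for example. A remarkable exception is the theorem of Seregin and {\v S}ver{\'a}k~\cite{SS}: for the Cauchy problem in $\R^3$, no singularity forms as long as
\begin{equation}\label{eq:lower}
q \geq -K
\end{equation}
for some constant $K$. They also allow certain unbounded functions in place of $K$, and they treat upper bounds on $|v|^2/2+q$, which we do not consider. Ne{\v c}as and Neustupa~\cite{NN} obtained interior criteria which combine the negative part of the pressure with a condition on the velocity. The heart of~\cite{SS} is a \emph{critical} bound on the scaled energy, which is found by testing the equation $-\Delta q = \div\div (v\otimes v)$ against convex functions such as $|x-x_0|$.

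This argument breaks down at a no-slip wall. There, the pressure satisfies $\p q/\p n = \Delta v\cdot n$, and the same test functions produce an integral of the wall shear stress, which has no sign and no known critical bound. Test functions which vanish on $\p\Omega$ avoid this term. However, the only convex functions in a half-space which vanish on its boundary are functions of the normal variable, and they do not detect the tangential velocity. We are led to ask:
\begin{center}
\textbf{Q}. Does a lower bound on the pressure give critical control of the velocity\\ \emph{up to a no-slip boundary}?
\end{center}

Our first theorem shows that it does. To our knowledge, it is the first critical estimate at a no-slip boundary which follows from a one-sided condition on the pressure alone.

\begin{theorem}[Critical estimates]\label{thm:critical}
Let $(v,q)$ be a smooth solution of~\eqref{eq:NSE} satisfying~\eqref{eq:lower} in $\Omega\times[0,T^*[$. Then there exists $C>0$ such that, for all $x\in\Omega$, $0\leq t<T^*$, and $r>0$,
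\begin{equation}\label{eq:typeI}
\frac1r \int_{\Omega\cap B(x,r)} |v(y,t)|^2\,dy + \frac1r\int_{(t-r^2)_+}^t\int_{\Omega\cap B(x,r)} |\nabla v|^2\,dy\,dt' \leq C
\end{equation}
and
\begin{equation}\label{eq:critical}
\dist(x,\p\Omega)\,|v(x,t)| + \norm{v(\cdot,t)}_{L_3^\weak(\Omega)} \leq C.
\end{equation}
\end{theorem}

Singularities satisfying~\eqref{eq:typeI} are said to be of Type~I, and all others of Type~II, cf.~\cite{AB19}. Thus,~\eqref{eq:lower} excludes all interior singularities and all Type~II boundary singularities. Our second theorem describes the scenario which remains.

\begin{theorem}[Concentration of the wall pressure]\label{thm:wall}
Under the hypotheses of Theorem~\ref{thm:critical}, there are at most finitely many singular points, and they lie on $\p\Omega$. There exists $L\geq1$ such that each singular point $x^*$ satisfies
\begin{equation}\label{eq:concentration}
\int_{\p\Omega\cap B(x^*,L\sqrt{T^*-t})} q_+(\cdot,t)\,dS \geq \frac1L \quad\text{ whenever } 0<T^*-t\leq L^{-2}.
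\end{equation}
\end{theorem}

The surface in~\eqref{eq:concentration} has area $O(T^*-t)$. We therefore obtain the following no-slip counterpart of the Seregin-{\v S}ver{\'a}k criterion.

\begin{corollary}\label{cor:criterion}
If a smooth solution of~\eqref{eq:NSE} satisfies~\eqref{eq:lower} and
\begin{equation}\label{eq:wallcondition}
\liminf_{t\to T^*_-}\; (T^*-t)\max_{\p\Omega} q_+(\cdot,t) = 0,
\end{equation}
then it continues smoothly beyond $T^*$.
\end{corollary}

Condition~\eqref{eq:wallcondition} is scale-invariant and involves only the boundary values of the pressure. As in Seregin's $L_3$ criterion~\cite{Seregin}, it is needed only along a sequence of times.

We have not been able to remove~\eqref{eq:wallcondition}, and \emph{we do not prove that~\eqref{eq:lower} alone implies regularity}. The obstruction is visible in the half-space. The Poisson kernel $x_3/(2\pi|x|^3)$ is positive and harmonic, has the scaling of the pressure, and exerts a point force on the wall. By Theorem~\ref{thm:critical}, condition~\eqref{eq:wallcondition} would become superfluous if the $L_3$ regularity theorem~\cite{ESS,MS} were extended to $L_3^\weak$ at the boundary, but this is a well-known open problem. \\

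The proof of~\eqref{eq:typeI} rests on the competition of two inequalities. Let $A$ be the supremum of the scaled energies in \emph{balls}, and let $E$ be the corresponding supremum for the \emph{layers} $\{\dist(\cdot,\p\Omega)<h\}$. Test functions of the distance give a critical bound for $q_+ + (v\cdot n)^2$ in every layer. Once the normal stress is controlled in this way, test functions only need to be convex in the tangential directions. They show that a large amount of energy in one ball must be accompanied by much more energy elsewhere in the layer:
\begin{equation}\label{eq:first}
A \leq \delta E + C(\delta) \quad\text{ for all } \delta>0.
\end{equation}
On the other hand, energy is carried into a layer only by the normal velocity, and the no-slip condition dissipates a fixed fraction of it at each scale. This gives
\begin{equation}\label{eq:second}
E \leq C(1+A).
\end{equation}
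Together,~\eqref{eq:first} and~\eqref{eq:second} bound both quantities, without any smallness. The estimate of the normal stress is a curved version of a known hyperplane identity for the pressure in $\R^3$, see~\cite{Chae}. For~\eqref{eq:second}, we insert a one-dimensional backward heat kernel into the local energy balance. This device was introduced by Chae and Wolf~\cite{CW} for one-component regularity criteria, see also~\cite{WWZ}.

The remaining assertions are proved by rescaling. If the wall pressure fails to concentrate along a sequence of times, then a Liouville theorem for non-negative stresses shows that the rescaled initial data tend to zero. We propagate this to the final time and apply the persistence of singularities near a curved boundary, due to Albritton and Barker~\cite{AB20}. Appendix~\ref{sec:appendix} states the facts from the local regularity theory that we use.

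\subsubsection*{Notation}
We write $q_\pm=\max(\pm q,0)$ and $d=\dist(\cdot,\p\Omega)$. For $z=(x,t)$ and $r,h>0$, we set
\begin{equation*}
\Omega(x,r)=\Omega\cap B(x,r), \quad Q(z,r)=B(x,r)\times]t-r^2,t[, \quad \Sigma_h=\{x\in\Omega : d(x)<h\}.
\end{equation*}
Centers at the origin are omitted. Near $\p\Omega$, $n=\nabla d$ extends the \emph{inner} unit normal. In $L_{s,l}$, the first exponent refers to space and the second to time, and $L_3^\weak$ is the Lorentz space $L^{3,\infty}$. Finally, $\chi\in C_0^\infty(B(1))$ is a fixed function with $0\leq\chi\leq1$ and $\chi\equiv1$ on $B(1/2)$.

\section{Estimates at a fixed time}\label{sec:fixed}

We work under hypotheses which are weaker than~\eqref{eq:lower} and invariant under the Navier-Stokes scaling. Define
\begin{equation*}
\kappa(r)=\sup_{0\leq t<T^*}\,\sup_{x\in\overline\Omega}\int_{\Omega(x,r)}\frac{q_-(y,t)}{|y-x|}\,dy.
\end{equation*}
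From now on, $(v,q)$ is a smooth solution of~\eqref{eq:NSE} such that
\begin{equation}\label{eq:H1}
\sup_{r>0}\kappa(r)+\sup_{0\leq t<T^*}\,\sup_{h>0}\frac1h\int_{\Sigma_h}q_-(x,t)\,dx<\infty.
\end{equation}
In Section~\ref{sec:wall}, we also assume that
\begin{equation}\label{eq:H2}
\kappa(r)\to0 \text{ as } r\to0^+.
\end{equation}
Clearly,~\eqref{eq:lower} implies both~\eqref{eq:H1} and~\eqref{eq:H2}.

After rescaling, we may assume that $T^*>2$ and that normal coordinates are smooth on $\overline{\Sigma_{10}}$. The constants $C,c>0$ may depend on $\Omega$, the bound in~\eqref{eq:H1}, and the restriction of $(v,q)$ to $\overline\Omega\times[0,1]$. They never depend on the time under consideration.

We introduce the non-negative symmetric tensor $S$, its trace $e$, and its normal component $\sigma$:
\begin{equation*}
S=v\otimes v+q_+I, \qquad e=|v|^2+3q_+, \qquad \sigma=Sn\cdot n=(v\cdot n)^2+q_+.
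\end{equation*}
Since $q$ has mean zero,~\eqref{eq:H1} and the energy equality give
\begin{equation}\label{eq:global}
\sup_{t<T^*}\int_\Omega(e+q_-)\,dx+\int_0^{T^*}\int_\Omega|\nabla v|^2\,dx\,dt\leq C.
\end{equation}
Multiply $-\Delta q=\div\div(v\otimes v)$ by a function $\psi\in C^2(\overline\Omega)$ which vanishes on $\p\Omega$. Because $v$ also vanishes there, two integrations by parts yield, at each time,
\begin{equation}\label{eq:identity}
\int_\Omega S:\nabla^2\psi\,dx=\int_\Omega q_-\Delta\psi\,dx-\int_{\p\Omega}q\,\frac{\p\psi}{\p n}\,dS.
\end{equation}
We apply this identity with three kinds of test function.

\begin{lemma}[Normal stress]\label{lem:normal}
At each time $t<T^*$, and for all $0<h\leq2$,
\begin{equation}\label{eq:normal}
\int_{\p\Omega}|q|\,dS+\frac1h\int_{\Sigma_h}\left((v\cdot n)^2+|q|\right)dx\leq C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\geq0$ be smooth, with $\eta\equiv1$ on $[0,2]$ and $\eta\equiv0$ on $[3,\infty[$. The choice $\psi=d\,\eta(d)$ in~\eqref{eq:identity} and~\eqref{eq:global} show that $|\int_{\p\Omega}q\,dS|\leq C$. Letting $h\to0^+$ in~\eqref{eq:H1} gives $\int_{\p\Omega}q_-\,dS\leq C$. This bounds the first term in~\eqref{eq:normal}.

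Next, take $\psi=f(d)\eta(d)$, where $f(\xi)=\sqrt{h^2+\xi^2}-h$. Then $\p\psi/\p n=0$ on $\p\Omega$, and
\begin{equation*}
\nabla^2\psi=\eta(d)f''(d)\,n\otimes n+O(1)
\end{equation*}
uniformly in $h$. We have $0\leq f''(\xi)\leq Ch^2(h+\xi)^{-3}$. Summing~\eqref{eq:H1} over dyadic layers, we find that $\int_\Omega q_-f''(d)\,dx\leq C$. Since $f''\geq c/h$ on $[0,h]$,~\eqref{eq:identity} and~\eqref{eq:global} imply $\int_{\Sigma_h}\sigma\,dx\leq Ch$. Together with~\eqref{eq:H1}, this bounds the second term.
\end{proof}

For $0<r\leq R/2$, let $\Phi_{r,R}(y)=\chi(y/R)\sqrt{r^2+|y|^2}$. The square root is convex, and a direct computation gives
\begin{equation}\label{eq:Phi}
\begin{gathered}
|\Phi_{r,R}|\leq2R,\qquad|\nabla\Phi_{r,R}|\leq C,\qquad|\nabla^2\Phi_{r,R}|\leq\frac{C}{r+|y|},\\
\nabla^2\Phi_{r,R}\geq\left(\frac cr\mathbf 1_{B(r)}-\frac CR\mathbf 1_{B(R)\setminus B(R/2)}\right)I.
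\end{gathered}
\end{equation}
Given $x\in\Omega$, we denote by $v^\perp(y)$ the component of $v(y)$ orthogonal to $y-x$, and we set
\begin{equation*}
W_x(y)=S:\nabla^2_y|y-x|=\frac{|v^\perp|^2+2q_+}{|y-x|}.
\end{equation*}
The next lemma is a local form of the estimate in~\cite{SS}.

\begin{lemma}[Interior monotonicity]\label{lem:monotone}
If $B(x,R)\subset\Omega$ and $0<r\leq R/2$, then, at each time $t<T^*$,
\begin{equation}\label{eq:monotone}
\frac1r\int_{B(x,r)}e\,dy+\int_{B(x,R/2)}W_x\,dy\leq\frac CR\int_{B(x,R)\setminus B(x,R/2)}e\,dy+C\kappa(R).
\end{equation}
\end{lemma}

\begin{proof}
Take $\psi=\Phi_{r,R}(\cdot-x)$ in~\eqref{eq:identity}. By~\eqref{eq:Phi}, the integral of the non-negative function $S:\nabla^2\psi$ over $B(x,R/2)$ is bounded by the right-hand side of~\eqref{eq:monotone}. This controls the first term. For the second, let $r\to0^+$ and use Fatou's lemma.
\end{proof}

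For $\tau<T^*$, we define the quantities discussed in the introduction:
\begin{align*}
A(\tau)&=\sup_{0\leq t\leq\tau}\;\sup_{x\in\overline\Omega,\;r>0}\;\frac1r\int_{\Omega(x,r)}e(y,t)\,dy,\\
E(\tau)&=\sup_{0\leq t\leq\tau}\;\sup_{h>0}\;\frac1h\left(\int_{\Sigma_h}e(y,t)\,dy+\int_{(t-h^2)_+}^t\int_{\Sigma_h}|\nabla v|^2\,dy\,dt'\right).
\end{align*}
Both are finite, because the solution is smooth on $\overline\Omega\times[0,\tau]$.

\begin{pro}[Tangential virial inequality]\label{pro:virial}
For all $\tau<T^*$ and $0<\delta\leq1/2$,
\begin{equation}\label{eq:virial}
A(\tau)\leq C\delta E(\tau)+C\delta^{-3}.
\end{equation}
\end{pro}

\begin{proof}
Fix a time $t\leq\tau$ and write $E=E(\tau)$. We begin with $x\in\p\Omega$ and $0<r\leq1$. Choose a smooth function $\theta\geq0$ on $[0,\infty[$ such that $\theta(\xi)=\xi$ on $[0,1]$ and $\theta\equiv0$ on $[2,\infty[$. For $\Lambda\geq2$, set
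\begin{equation*}
\Phi=\Phi_{r,\Lambda r}(\cdot-x),\qquad\psi=\theta(d/r)\,\Phi.
\end{equation*}
Then $\psi$ vanishes on $\p\Omega$ and outside $\Sigma_{2r}$, and
\begin{equation*}
S:\nabla^2\psi=\theta\,S:\nabla^2\Phi+\frac{2\theta'}r\,Sn\cdot\nabla\Phi+\frac{\theta''}{r^2}\,\Phi\sigma+\frac{\theta'}r\,\Phi\,S:\nabla^2d.
\end{equation*}
Since $S\geq0$, the Cauchy-Schwarz inequality gives $|Sn\cdot\nabla\Phi|\leq C\sqrt{\sigma e}\leq C(\Lambda\sigma+\Lambda^{-1}e)$. Hence, by~\eqref{eq:Phi},
\begin{equation*}
S:\nabla^2\psi\geq\frac{c\,d}{r^2}\,e\,\mathbf 1_{\Omega(x,r)}-C\left(\frac{e}{\Lambda r}+\frac{\Lambda\sigma}r+\Lambda e\right)\mathbf 1_{\Sigma_{2r}}.
\end{equation*}
Moreover, $|\Delta\psi|\leq C\Lambda r^{-1}\mathbf 1_{\Sigma_{2r}}$, and $|\p\psi/\p n|\leq C\Lambda$ on $\p\Omega$. We insert these bounds into~\eqref{eq:identity} and use~\eqref{eq:global} and~\eqref{eq:normal} to obtain
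\begin{equation*}
\frac1{r^2}\int_{\Omega(x,r)}d\,e\,dy\leq C\Lambda^{-1}E+C\Lambda.
\end{equation*}
This controls the part of $\Omega(x,r)$ where $d\geq\delta r$. The rest lies in $\Sigma_{\delta r}$. With $\Lambda=\delta^{-2}$, we conclude that
\begin{equation}\label{eq:boundaryball}
\frac1r\int_{\Omega(x,r)}e\,dy\leq\delta E+C\delta^{-1}(\Lambda^{-1}E+\Lambda)\leq C\delta E+C\delta^{-3}.
\end{equation}

Now let $x\in\overline\Omega$ and $r>0$ be arbitrary. If $r\geq1/4$, we use~\eqref{eq:global}. If $r<1/4$ and $d(x)\leq2r$, then $B(x,r)$ lies in a ball of radius $3r$ centered on $\p\Omega$, and~\eqref{eq:boundaryball} applies. In the remaining case, we use Lemma~\ref{lem:monotone} with $R=\min(d(x),1/2)$. The ball $B(x,R)$ falls under one of the first two cases.
\end{proof}

\section{Exclusion of Type II blow-up}\label{sec:typeI}

This section is devoted to the following more general form of~\eqref{eq:typeI}.

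\begin{theorem}[Type I estimate]\label{thm:typeI}
Assume~\eqref{eq:H1}. Then $A(\tau)+E(\tau)\leq C$ for all $\tau<T^*$, and~\eqref{eq:typeI} holds. In addition,
\begin{equation}\label{eq:interiorpressure}
\frac1r\int_{Q(z,2r)}\left(|v|^4+|q|^2\right)dy\,dt\leq C\quad\text{ whenever } Q(z,8r)\subset\Omega\times]0,T^*[.
\end{equation}
\end{theorem}

We fix $\tau<T^*$, consider only times $t\leq\tau$, and abbreviate $A=A(\tau)$ and $E=E(\tau)$.

\subsection{Estimates for the energy flux}

We need two standard facts. First, if $\zeta$ is Lipschitz and $0\leq\zeta\leq1$, then
\begin{equation}\label{eq:Hedberg}
\norm{\zeta v}_{L_4(\Omega)}^2\leq CA^{\frac12}\norm{\nabla(\zeta v)}_{L_2(\Omega)}.
\end{equation}
This follows from Hedberg's argument~\cite{Hedberg}. Extend $w=\zeta v$ by zero. Comparing $w(x)$ with its average on $B(x,\rho)$, we have $|w(x)|\leq C\rho\,\mathcal M|\nabla w|(x)+CA^{1/2}\rho^{-1}$, where $\mathcal M$ is the maximal operator. Optimizing in $\rho$ gives $|w|^2\leq CA^{1/2}\mathcal M|\nabla w|$, and $\mathcal M$ is bounded on $L_2$.

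Second, if $B(x,2\rho)\subset\Omega$, then
\begin{equation}\label{eq:localpressure}
\norm{q}_{L_2(B(x,\rho))}\leq C\norm{v}^2_{L_4(B(x,2\rho))}+C\rho^{-\frac32}\norm{q}_{L_1(B(x,2\rho))}.
\end{equation}
Indeed, $(-\Delta)^{-1}\div\div$ is bounded on $L_2(\R^3)$, and $q-(-\Delta)^{-1}\div\div(\mathbf 1_{B(x,2\rho)}v\otimes v)$ is harmonic in $B(x,2\rho)$.

Because of Lemma~\ref{lem:normal}, the interior estimate~\eqref{eq:localpressure} can be summed all the way to the wall.

\begin{lemma}[Flux near the wall]\label{lem:flux}
Let $0<h\leq1$, and let $G\subset\Sigma_h$ be open. Set $G^*=\{x\in\Omega:\dist(x,G)<2h\}$ and
\begin{equation*}
N=\norm{\nabla v}_{L_2(G^*)}+h^{-1}\norm{v}_{L_2(G^*)}.
\end{equation*}
At each time $t\leq\tau$, we may write $|q|=q_1+q_2$ in $G$, where $q_1,q_2\geq0$ and
\begin{equation}\label{eq:splitting}
\norm{v}_{L_4(G)}^2+\norm{q_1}_{L_2(G)}\leq CA^{\frac12}N,\qquad\norm{q_2}_{L_{\frac98}(G)}\leq Ch^{\frac23}.
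\end{equation}
Moreover, every measurable function $f$ with $|f|\leq|v|$ satisfies
\begin{equation}\label{eq:flux}
\int_G\left(|v|^2+|q|\right)|f|\,dx\leq CN\left(A^{\frac12}\norm{f}_{L_2(G)}+h^{\frac12}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $G'=\{x\in\Omega:\dist(x,G)<h\}$. Choose $0\leq\zeta\leq1$ with $\zeta\equiv1$ on $G'$, $\zeta\equiv0$ on $\Omega\setminus G^*$, and $|\nabla\zeta|\leq1/h$. We apply~\eqref{eq:Hedberg} and Hardy's inequality to $\zeta v\in H^1_0(\Omega)$ and obtain
\begin{equation}\label{eq:Hardy}
\norm{v}^2_{L_4(G')}\leq CA^{\frac12}N,\qquad\norm{v/d}_{L_2(G)}\leq CN.
\end{equation}
For $j\geq0$, let $h_j=2^{-j}h$ and $G_j=G\cap\{h_j/2\leq d<h_j\}$. Cover $G_j$ by balls of radius $h_j/8$, centered in $G_j$, whose doubles have bounded overlap. The doubles lie in $G_j'=G'\cap\{h_j/4<d<2h_j\}$. Squaring~\eqref{eq:localpressure}, summing over the balls, and using~\eqref{eq:normal}, we find that
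\begin{equation*}
\int_{G_j}|q|^2\,dx\leq C\int_{G_j'}|v|^4\,dx+Ch_j^{-3}\Big(\int_{\Sigma_{2h_j}}|q|\,dx\Big)^2\leq C\int_{G_j'}|v|^4\,dx+Ch_j^{-1}.
\end{equation*}
Set $q_1=|q|$ on those $G_j$ for which $\int_{G_j'}|v|^4\,dx\geq h_j^{-1}$, set $q_1=0$ on the others, and let $q_2=|q|-q_1$. The sets $G_j'$ have bounded overlap, so~\eqref{eq:Hardy} gives the estimate for $q_1$. As for $q_2$, we have
\begin{equation*}
\norm{q_2}_{L_2(G_j)}\leq Ch_j^{-\frac12},\qquad\norm{q_2}_{L_1(G_j)}\leq Ch_j.
\end{equation*}
By interpolation, $\norm{q_2}_{L_{9/8}(G_j)}\leq Ch_j^{2/3}$, and summation in $j$ proves~\eqref{eq:splitting}. Likewise, $\norm{d\,q_2}_{L_2(G)}\leq Ch^{1/2}$. Finally,~\eqref{eq:flux} follows from the Cauchy-Schwarz inequality,~\eqref{eq:Hardy}, and $q_2|f|\leq(d\,q_2)(|v|/d)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:typeI}}

\subsubsection*{Step 1: Energy balance in a layer}
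Fix $t_0\in[1,\tau]$, and write
\begin{equation*}
P(h)=\Sigma_h\times]t_0-h^2,t_0[,\qquad D(h)=\frac1h\int_{P(h)}|\nabla v|^2\,dx\,dt,\qquad F=1+(1+A)^{\frac12}E^{\frac12}.
\end{equation*}
We claim that, if $J\geq1$ is an integer and $h=2^Jr\leq1$, then
\begin{equation}\label{eq:layer}
\frac1r\int_{\Sigma_r}|v(x,t_0)|^2\,dx+\sum_{j=0}^{J-1}D(2^jr)\leq C_0D(h)+C_04^JF,
\end{equation}
where $C_0\geq1$ does not depend on $J$, $r$, $t_0$, or $\tau$.

Let $\zeta(\xi,t)\geq0$ be a standard cut-off function at the parabolic scale $h$. We take it equal to $1$ when $\xi\leq h/2$ and $t\geq t_0-h^2/4$, and equal to $0$ when $\xi\geq h$ or $t\leq t_0-h^2$. For $\xi\geq0$ and $t\leq t_0$, define
\begin{equation*}
\phi(\xi,t)=\frac{\zeta(\xi,t)}{\sqrt{r^2+t_0-t}}\exp\left(-\frac{\xi^2}{4(r^2+t_0-t)}\right).
\end{equation*}
Then
\begin{equation}\label{eq:kernel}
|(\p_t+\p_\xi^2)\phi|\leq Ch^{-3},\qquad|\p_\xi\phi|\leq Cr^{-2},
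\end{equation}
and $\phi(d,t)\geq c/\rho$ on $P(\rho)$ whenever $r\leq\rho\leq h/2$. By summing a geometric series, we see that
\begin{equation*}
\sum_{j=0}^{J-1}(2^jr)^{-1}\mathbf 1_{P(2^jr)}\leq C\phi(d,t).
\end{equation*}
Since $v$ vanishes on $\p\Omega$, the local energy equality with the weight $\phi(d(x),t)$ reads
\begin{multline*}
\int_\Omega|v(x,t_0)|^2\phi\,dx+2\int_{P(h)}|\nabla v|^2\phi\,dx\,dt\\
=\int_{P(h)}\Big(|v|^2(\p_t+\p_\xi^2)\phi+|v|^2\,\Delta d\;\p_\xi\phi+(|v|^2+2q)(v\cdot n)\,\p_\xi\phi\Big)\,dx\,dt.
\end{multline*}
Up to a constant, its left-hand side dominates that of~\eqref{eq:layer}. We estimate the three terms on the right using~\eqref{eq:kernel}.

The first is at most $CD(h)$, because the no-slip condition gives the Poincar{\'e} inequality
\begin{equation*}
\int_{\Sigma_h}|v|^2\,dx\leq Ch^2\int_{\Sigma_h}|\nabla v|^2\,dx.
\end{equation*}
The second is at most $Ch^2/r^2$ by~\eqref{eq:global}. For the third, we apply~\eqref{eq:flux} with $G=\Sigma_h$ and $f=v\cdot n$. Lemma~\ref{lem:normal} gives $\norm{f}_{L_2(G)}\leq Ch^{1/2}$. Since $G^*\subset\Sigma_{3h}$, we also have $\int_{t_0-h^2}^{t_0}N^2\,dt\leq ChE$. Hence, the third term is at most
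\begin{equation*}
Cr^{-2}(1+A)^{\frac12}h^{\frac12}\int_{t_0-h^2}^{t_0}N\,dt\leq C\frac{h^2}{r^2}(1+A)^{\frac12}E^{\frac12}.
\end{equation*}
This proves~\eqref{eq:layer}.

\subsubsection*{Step 2: Closing the estimates}
Fix an integer $J\geq2C_0^2+1$, and let $r\leq2^{-J}$. Since $D(2^Jr)\leq E$, it follows from~\eqref{eq:layer} that some $j\in\{1,\dots,J-1\}$ satisfies
\begin{equation*}
D(2^jr)\leq\frac{C_0E+C_04^JF}{J-1}.
\end{equation*}
We apply~\eqref{eq:layer} once more, with $j$ in place of $J$, and obtain
\begin{equation*}
\frac1r\int_{\Sigma_r}|v(x,t_0)|^2\,dx+D(r)\leq\frac12E+CF.
\end{equation*}
The remaining contributions to $E$ are bounded by a constant. For the pressure, this is Lemma~\ref{lem:normal}; for $r>2^{-J}$, it is~\eqref{eq:global}; and for $t_0\leq1$, it follows from smoothness. Therefore, $E\leq E/2+CF$. Since $E$ is finite, we conclude that $E\leq C(1+A)$. Now Proposition~\ref{pro:virial}, with $\delta$ sufficiently small, yields
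\begin{equation}\label{eq:AE}
A+E\leq C.
\end{equation}

\subsubsection*{Step 3: Dissipation and pressure in balls}
Let $H<\infty$ be the supremum of the second term in~\eqref{eq:typeI} over $x\in\overline\Omega$, $t\leq\tau$, and $r>0$. Suppose that $Q(z,8r)\subset\Omega\times]0,\tau[$. By~\eqref{eq:H1} and~\eqref{eq:AE}, $\int_{B(x,8r)}(|v|^2+|q|)\,dy\leq Cr$. We use~\eqref{eq:Hedberg}, with a cut-off between $B(x,4r)$ and $B(x,8r)$, and then~\eqref{eq:localpressure}. The result is
\begin{equation}\label{eq:H}
\frac1r\int_{Q(z,2r)}\left(|v|^4+|q|^2\right)dy\,dt\leq C(1+H).
\end{equation}
The local energy equality and the Cauchy-Schwarz inequality now give
\begin{equation*}
\frac1r\int_{Q(z,r)}|\nabla v|^2\leq\frac C{r^3}\int_{Q(z,2r)}|v|^2+\frac C{r^2}\int_{Q(z,2r)}\left(|v|^2+|q|\right)|v|\leq C(1+H)^{\frac12}.
\end{equation*}
For any other cylinder, either $t\leq1$, or $r\geq1/8$, or $\Omega(x,r)\subset\Sigma_{9r}$. Its scaled dissipation is then bounded by smoothness,~\eqref{eq:global}, or~\eqref{eq:AE}, respectively. Thus, $H\leq C(1+H)^{1/2}$, and so $H\leq C$. None of the constants depend on $\tau$. In view of~\eqref{eq:AE} and~\eqref{eq:H}, the proof is complete. \qed

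\section{Concentration of the wall pressure}\label{sec:wall}

We now prove the following theorem, which contains the results stated in the introduction.

\begin{theorem}\label{thm:general}
Theorems~\ref{thm:critical} and~\ref{thm:wall} hold with~\eqref{eq:lower} replaced by~\eqref{eq:H1} and~\eqref{eq:H2}.
\end{theorem}

In this section, constants may depend on the solution. Given sequences $x_k$, $t_k$, and $r_k$, we denote
\begin{equation}\label{eq:rescale}
u_k(y,s)=r_kv(x_k+r_ky,t_k+r_k^2s),\qquad p_k(y,s)=r_k^2q(x_k+r_ky,t_k+r_k^2s).
\end{equation}
These functions are defined for $y\in\Omega_k=(\Omega-x_k)/r_k$. Inside integrals, they are extended by zero.

\subsection{The interior estimate}

The observation that a radial, divergence-free blow-up limit must vanish comes from~\cite{SS}. We use it in a form which is uniform up to the wall.

\begin{pro}\label{pro:interior}
There exists $C_1>0$ such that $|v(x,t)|\leq C_1/d(x)$ in $\Omega\times[0,T^*[$.
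\end{pro}

\begin{proof}
Set $\rho(x)=\min(d(x),1)/16$. We first claim that, for each $\epsilon>0$, there is an integer $m\geq1$ with the following property. If $x\in\Omega$, $1\leq t<T^*$, and $R\leq\rho(x)$, then
\begin{equation}\label{eq:claim}
\int_{B(x,R)\setminus B(x,2^{-m}R)}W_x(y,t)\,dy\leq\frac1m\quad\text{ implies }\quad\frac1R\int_{B(x,R)\setminus B(x,R/2)}e(y,t)\,dy\leq\epsilon.
\end{equation}
Otherwise, we choose a counterexample $(x_k,t_k,r_k)$ for each $m=k$ and rescale as in~\eqref{eq:rescale}. By Theorem~\ref{thm:typeI} and Lemma~\ref{lem:slices}, a subsequence of $u_k(\cdot,0)$ converges in $L_2(B(1))$ to a divergence-free field $w$. The hypothesis in~\eqref{eq:claim} forces $w(y)$ to be parallel to $y$. Write $w=g(y)\,y/|y|^3$. Then $\div w=0$ means that $g$ is independent of $|y|$, and $w\in L_2(B(1))$ implies $g=0$. The hypothesis also shows that $(p_k)_+(\cdot,0)\to0$ in $L_1(B(1)\setminus B(1/2))$. Hence, the conclusion in~\eqref{eq:claim} holds for large $k$, a contradiction.

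Next, Lemma~\ref{lem:monotone} and Theorem~\ref{thm:typeI} provide an integer $M$ such that $\int_{B(x,\rho(x))}W_x\,dy\leq M$ for all $x$ and $t$. Given $\epsilon$, let $m$ be as above, and use~\eqref{eq:H2} to choose $\beta\in]0,1]$ with $\kappa(\beta)\leq\epsilon$. The annuli in the hypothesis of~\eqref{eq:claim} which correspond to the radii
\begin{equation*}
R=2^{-im}\beta\rho(x),\qquad 0\leq i<Mm,
\end{equation*}
are disjoint. At each time, one of them must therefore satisfy that hypothesis. By~\eqref{eq:claim} and Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:vanishing}
\frac1r\int_{B(x,r)}|v(y,t)|^2\,dy\leq C\epsilon\quad\text{ whenever } r\leq2^{-Mm^2}\beta\rho(x)\text{ and } 1\leq t<T^*.
\end{equation}

Finally, suppose that $d(x_k)|v(x_k,t_k)|\to\infty$. Then $t_k\to T^*$ and $\rho(x_k)|v(x_k,t_k)|\to\infty$. We rescale with $r_k^2=\rho(x_k)/|v(x_k,t_k)|$, so that $r_k/\rho(x_k)\to0$ and $|u_k(0,0)|\to\infty$. By~\eqref{eq:vanishing}, $u_k\to0$ in $L_2(Q(1))$. By~\eqref{eq:interiorpressure}, $u_k$ is bounded in $L_4(Q(1))$ and $p_k$ in $L_2(Q(1))$. Hence, $u_k\to0$ in $L_3(Q(1))$, and Proposition~\ref{pro:persistence} shows that $u_k(0,0)$ is bounded. This contradiction completes the proof.
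\end{proof}

\subsection{An $\epsilon$-regularity criterion for the wall pressure}

The following criterion involves the pressure only on the wall and only at one time.

\begin{pro}\label{pro:epsilon}
There exists $L\geq1$ with the following property. If $x_0\in\p\Omega$, $1\leq t_0\leq T^*$, $0<r\leq1/L$, and
\begin{equation}\label{eq:small}
\int_{\p\Omega\cap B(x_0,Lr)}q_+(\cdot,t_0-r^2)\,dS\leq\frac1L,
\end{equation}
then $|v|\leq L/r$ in $\Omega(x_0,r/L)\times]t_0-r^2/L^2,t_0[$.
\end{pro}

We argue by contradiction.

\subsubsection*{Step 1: Rescaling}
Let $(x_k,t_k,r_k)$ be a counterexample for $L=k$. Rescale as in~\eqref{eq:rescale}, and rotate the coordinates so that $n(x_k)=e_3$. Since $r_k\to0$, the boundary $\p\Omega_k$ is given on any fixed ball, for large $k$, by a graph $y_3=\varphi_k(y')$ with $\varphi_k\to0$ in $C^3$. The signed distance $d_k$ to $\p\Omega_k$ converges to $y_3$ in $C^2_{\rm loc}(\R^3)$. By assumption,
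\begin{equation}\label{eq:counter}
\int_{\p\Omega_k\cap B(k)}(p_k)_+(\cdot,-1)\,dS\leq\frac1k,\qquad\sup_{Q(1/k)}|u_k|>k.
\end{equation}

\subsubsection*{Step 2: A Liouville theorem at the initial time}
Consider, at time $s=-1$, the measures
\begin{equation*}
\mu_k=\left(u_k\otimes u_k+(p_k)_+I\right)dy\ \text{ on }\Omega_k,\qquad\nu_k=p_k\,dS\ \text{ on }\p\Omega_k.
\end{equation*}
By Theorem~\ref{thm:typeI} and Lemma~\ref{lem:normal}, a subsequence converges weakly-$\ast$, locally in $\R^3$, to a pair $(\mu,\nu)$. Here, $\mu$ is a measure on $\{y_3\geq0\}$ with values in the non-negative symmetric matrices, and the bound on $E$ gives
\begin{equation}\label{eq:mulayer}
\tr\mu\,(\{y_3<h\})\leq Ch\quad\text{ for all } h>0.
\end{equation}
The measure $\nu$ is finite and supported on $\{y_3=0\}$. By~\eqref{eq:counter}, $\nu\leq0$. Furthermore,~\eqref{eq:H2} implies
\begin{equation*}
\int_{B(R)}(p_k)_-(\cdot,-1)\,dy\leq R\,\kappa(Rr_k)\to0\quad\text{ for all } R>0.
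\end{equation*}
Any $\psi\in C_0^\infty(\R^3)$ which vanishes on $\{y_3=0\}$ has the form $y_3\Psi$ with $\Psi\in C_0^\infty(\R^3)$. We use $d_k\Psi$ in the rescaled identity~\eqref{eq:identity} and pass to the limit:
\begin{equation}\label{eq:limitidentity}
\int\nabla^2\psi:d\mu=-\int\p_3\psi\,d\nu.
\end{equation}

First, take $\psi=(e^{-y_3}-1)\chi(y/R)$ with $R\geq1$. By~\eqref{eq:mulayer}, the terms in which a derivative falls on $\chi$ are $O(1/R)$. Letting $R\to\infty$, we obtain
\begin{equation*}
0\leq\int e^{-y_3}\,d\mu_{33}=\int d\nu\leq0.
\end{equation*}
Thus, $\nu=0$ and $\mu_{33}=0$. Since $\mu$ is non-negative, its entire third row and column vanish.

Second, take $\psi=f(y_3)\Phi_{r,R}(y)$, where $f(y_3)=y_3e^{-y_3}$. The terms containing derivatives of $f$ drop out of~\eqref{eq:limitidentity}, which becomes $\int f\,\nabla^2\Phi_{r,R}:d\mu=0$. By~\eqref{eq:Phi} and~\eqref{eq:mulayer},
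\begin{equation*}
\frac cr\int_{B(r)}f\,d\tr\mu\leq\frac CR\int f\,d\tr\mu\leq\frac CR.
\end{equation*}
We let $R\to\infty$. Since $r$ is arbitrary, $\mu$ vanishes in $\{y_3>0\}$. By~\eqref{eq:mulayer}, it does not charge $\{y_3=0\}$ either. Therefore, $\mu=0$, and
\begin{equation}\label{eq:data}
\int_{B(R)}|u_k(y,-1)|^2\,dy\to0\quad\text{ for all } R>0.
\end{equation}

\subsubsection*{Step 3: Propagation to the final time}
For $R\geq1$, define
\begin{equation*}
Y(R)=\limsup_{k\to\infty}\left(\sup_{-1<s<0}\int_{B(R)}|u_k|^2\,dy+\int_{-1}^0\int_{B(R)}|\nabla u_k|^2\,dy\,ds\right).
\end{equation*}
Theorem~\ref{thm:typeI} gives $Y(R)\leq CR$. By~\eqref{eq:data} and the local energy equality with the time-independent weight $\chi(y/(2R))$,
\begin{equation*}
Y(R)\leq\frac C{R^2}Y(2R)+\frac CR\limsup_{k\to\infty}\int_{-1}^0\int_{B(2R)}\left(|u_k|^2+|p_k|\right)|u_k|\,dy\,ds.
\end{equation*}
We apply~\eqref{eq:flux} with $h=2Rr_k$, $G=\Omega(x_k,h)$, and $f=|v|$, noting that $\norm{f}_{L_2(G)}\leq Ch^{1/2}$. In the rescaled variables, it bounds the inner integral by
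\begin{equation*}
CR^{\frac12}\left(\norm{\nabla u_k}_{L_2(B(6R))}+R^{-1}\norm{u_k}_{L_2(B(6R))}\right).
\end{equation*}
Since also $Y(2R)\leq CR^{1/2}Y(6R)^{1/2}$, we arrive at
\begin{equation}\label{eq:Y}
Y(R)\leq CR^{-\frac12}Y(6R)^{\frac12}\quad\text{ for all } R\geq1.
\end{equation}
Inserting $Y(6R)\leq CR$ into~\eqref{eq:Y} shows that $Y$ is bounded. A second application gives $Y(R)\leq CR^{-1/2}$. As $Y$ is non-decreasing, $Y\equiv0$.

\subsubsection*{Step 4: The contradiction}
We use the curved half-cylinders $Q_{\varphi_k}(R)$ defined in Appendix~\ref{sec:appendix}. By Theorem~\ref{thm:typeI}, $u_k$ is bounded in the energy space on $Q_{\varphi_k}(1)$. Hence, it is bounded in $L_{18/7,6}$, and $u_k\cdot\nabla u_k$ is bounded in $L_{9/8,3/2}$. By~\eqref{eq:splitting} with $h=2r_k$ and $G=\Omega(x_k,h)$, the sequence $u_k$ is also bounded in $L_4$, and $p_k$ is bounded in $L_{9/8,2}$, on the same sets.

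Lemma~\ref{lem:stokes} now bounds $\nabla p_k$ in $L_{9/8,3/2}(Q_{\varphi_k}(1/2))$. By the Poincar{\'e}-Sobolev inequality, $p_k$ is bounded in $L_{3/2}(Q_{\varphi_k}(1/2))$ once its spatial average has been subtracted. Step~3 and the $L_4$ bound show that $\norm{u_k}_{L_3(Q_{\varphi_k}(1/2))}\to0$. By Proposition~\ref{pro:persistence}, the functions $u_k$, for large $k$, are uniformly bounded in a fixed neighborhood of the space-time origin. This contradicts~\eqref{eq:counter} and proves Proposition~\ref{pro:epsilon}. \qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Theorem~\ref{thm:typeI} gives~\eqref{eq:typeI}. Proposition~\ref{pro:interior} gives the pointwise bound in~\eqref{eq:critical} and shows that every singular point lies on $\p\Omega$.

If $x^*$ is singular, then~\eqref{eq:small} must fail for $(x_0,t_0)=(x^*,T^*)$ and every $r\leq1/L$. This is~\eqref{eq:concentration}. For finitely many distinct singular points, the balls in~\eqref{eq:concentration} are disjoint when $t$ is close to $T^*$. Since $\int_{\p\Omega}|q|\,dS\leq C$ by Lemma~\ref{lem:normal}, there are at most $CL$ singular points.

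It remains to estimate the $L_3^\weak$ norm at times $1\leq t<T^*$. Given $\lambda>0$, set $r=(2C_1+1)L/\lambda$. Since $\Omega$ is bounded, it suffices to consider $\lambda$ so large that $r\leq1/L$. Let $\{x_i\}$ be a maximal $r/(2L)$-separated subset of $\p\Omega$. Suppose that $|v(x,t)|>\lambda$. By Proposition~\ref{pro:interior}, $d(x)<C_1/\lambda<r/(2L)$, so $x\in B(x_i,r/L)$ for some $i$. Since $\lambda>L/r$, Proposition~\ref{pro:epsilon} and the continuity of $v$ show that~\eqref{eq:small} fails for $(x_0,t_0)=(x_i,t)$.

The balls $B(x_i,Lr)$ have overlap at most $CL^6$. By Lemma~\ref{lem:normal} at time $t-r^2$, condition~\eqref{eq:small} can therefore fail for at most $CL^7$ indices $i$. Hence,
\begin{equation*}
\left|\{x\in\Omega:|v(x,t)|>\lambda\}\right|\leq CL^7(r/L)^3\leq C'\lambda^{-3},
\end{equation*}
where $C'$ is independent of $t$ and $\lambda$. Undoing the rescaling made in Section~\ref{sec:fixed} only changes the constants.
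\end{proof}

\appendix

\section{Facts from the local regularity theory}\label{sec:appendix}

For the notions of suitable and boundary suitable weak solution, we refer to~\cite{CKN,Lin,LS} and~\cite{SSS,AB20}. Let $\varphi$ be a $C^3$ function on the closed unit disk, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. For $R\leq1$, we denote by $Q_\varphi(R)$ the image of $Q(R)\cap\{y_3>0\}$ under the map
\begin{equation}\label{eq:flatten}
(y',y_3,s)\mapsto(y',y_3+\varphi(y'),s).
\end{equation}

\begin{pro}[Persistence of singularities]\label{pro:persistence}
Let $0<R_0\leq1$, and let $(u_k,p_k)$ be either
\begin{enumerate}
\item suitable weak solutions in $Q(R_0)$, or
\item boundary suitable weak solutions in $Q_{\varphi_k}(R_0)$, with $u_k=0$ on the graph of $\varphi_k$, where $\varphi_k\to0$ in $C^3$.
\end{enumerate}
Suppose that $p_k$ is bounded in $L_{3/2}$ and that $u_k$ converges in $L_3$ to a bounded vector field, after composition with~\eqref{eq:flatten} in the second case. Then there exists $R>0$ such that the $L_\infty$ norms of $u_k$ on $Q(R)$, respectively $Q_{\varphi_k}(R)$, have finite upper limit as $k\to\infty$.
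\end{pro}

The interior case goes back to Rusin and {\v S}ver{\'a}k~\cite{RS}, see also~\cite{AB19}. The boundary case is the contrapositive of~\cite[Proposition~A.5]{AB20}.

The next estimate is due to Vyalov and Shilkin~\cite{VS}, who state it in the flattened coordinates. See also~\cite{SSS,CLT}.

\begin{lemma}[Local Stokes estimate]\label{lem:stokes}
There exist $\mu_0,C>0$ with the following property. Let $\norm{\varphi}_{C^3}\leq\mu_0$, and suppose that $u,\nabla u,p,f\in L_{9/8,3/2}(Q_\varphi(1))$ satisfy
\begin{equation*}
\p_tu-\Delta u+\nabla p=f,\qquad\div u=0,
\end{equation*}
with $u=0$ on the graph of $\varphi$. Then
\begin{equation*}
\norm{(\p_tu,\nabla^2u,\nabla p)}_{L_{\frac98,\frac32}(Q_\varphi(1/2))}\leq C\norm{(f,u,\nabla u,p)}_{L_{\frac98,\frac32}(Q_\varphi(1))}.
\end{equation*}
\end{lemma}

Finally, we record a consequence of partial regularity which was used in Proposition~\ref{pro:interior}.

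\begin{lemma}[Compactness at the final time]\label{lem:slices}
Let $(u_k,p_k)$ be smooth Navier-Stokes solutions on $\overline{Q(4)}$, with $u_k$ bounded in $L_3(Q(4))$ and $p_k$ bounded in $L_{3/2}(Q(4))$. Suppose that
\begin{equation}\label{eq:morreyslice}
\int_{B(y,r)}|u_k(\cdot,0)|^2\leq Cr\quad\text{ for all } k \text{ and all } B(y,r)\subset B(4).
\end{equation}
Then a subsequence of $u_k(\cdot,0)$ converges in $L_2(B(1))$.
\end{lemma}

\begin{proof}
By the local energy equality, $u_k$ is bounded in the energy space on $Q(3)$. A subsequence converges in $L_3(Q(2))$ to a suitable weak solution $u$, see~\cite{Lin}. Let $Z$ be the set of $y\in\overline{B(1)}$ such that $u$ is unbounded in $Q((y,0),r)$ for every $r>0$. By the Caffarelli-Kohn-Nirenberg theorem, in its version for backward cylinders~\cite{CKN,LS}, $Z$ has zero one-dimensional Hausdorff measure.

Given $0<\epsilon<1$, we cover $Z$ by open balls, centered in $Z$, whose radii have sum less than $\epsilon$. Let $U$ be their union. By~\eqref{eq:morreyslice}, $\int_U|u_k(\cdot,0)|^2\leq C\epsilon$ for all $k$. If $y$ belongs to the compact set $\overline{B(1)}\setminus U$, then Proposition~\ref{pro:persistence} bounds $u_k$ uniformly in some cylinder $Q((y,0),r)$. Serrin's interior estimates~\cite{Serrin} then bound $\nabla u_k(\cdot,0)$ uniformly near $y$. By the Arzel{\`a}-Ascoli theorem, $u_k(\cdot,0)$ is precompact in $L_2(B(1)\setminus U)$. Since $\epsilon$ is arbitrary, it is precompact in $L_2(B(1))$.
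\end{proof}

\end{document}
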